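\documentclass[a4paper,12pt]{article}

\usepackage[margin=2.8cm]{geometry}
\usepackage{amsmath,amssymb,amsthm}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{remark}[theorem]{Remark}
\numberwithin{equation}{section}

\newcommand{\C}{\mathbb{C}}
\newcommand{\N}{\mathbb{N}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\cA}{\mathcal{A}}
\newcommand{\cL}{\mathcal{L}}
\newcommand{\U}{\mathfrak{U}}
\newcommand{\form}{\mathfrak{t}}
\newcommand{\As}{\mathcal{A}_0^{\mathrm s}}
\newcommand{\Ais}{\mathcal{A}_1^{\mathrm s}}
\newcommand{\Aia}{\mathcal{A}_1^{\mathrm a}}
\newcommand{\als}{\alpha_{\mathrm s}}
\newcommand{\Uhat}{\widehat U}
\newcommand{\Bhat}{\widehat B}
\newcommand{\tomega}{\widetilde\omega}
\newcommand{\homega}{\widehat\omega}
\newcommand{\loc}{{\mathrm{loc}}}
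\newcommand{\eps}{\varepsilon}
\newcommand{\RRe}{\operatorname{Re}}
\newcommand{\IIm}{\operatorname{Im}}
\newcommand{\sgn}{\operatorname{sgn}}
\newcommand{\ip}[2]{\langle #1,#2\rangle}
\renewcommand{\le}{\leqslant}
\renewcommand{\ge}{\geqslant}

\begin{document}

\title{On the generation of $C_0$-semigroups on $L^p$\\
by elliptic operators with complex singular coefficients:\\
a short proof}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
We give a short proof of the theorem of ter Elst, Liskevich, Sobol and Vogt on quasi-contractive analytic semigroups generated by divergence type operators with complex coefficients and form-bounded lower-order terms. The hypotheses and conclusions are unchanged; in particular, the form need not be sectorial in $L^2$.

All estimates come from one energy inequality. The auxiliary potential is then removed by Duhamel's formula and a weak limit, at a single exponent $p$. This replaces the construction of weights and the theory of twisted resolvents in the original proof.
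\end{abstract}

\section{Introduction and main results}\label{intro}

This paper is concerned with semigroups on $L^p:=L^p(\Omega)$, where $\Omega\subseteq\R^N$ is open, that correspond to the expression
\[
  \cL=-\nabla\cdot(\cA\nabla)+b_1\cdot\nabla+\nabla\cdot b_2+Q .
\]
The matrix $\cA$, the vector fields $b_1,b_2$ and the potential $Q$ are measurable and \emph{complex}. Our purpose is to simplify the proof of the main theorem of ter Elst, Liskevich, Sobol and Vogt \cite{ELSV}, which provides such semigroups for $p$ in an interval that need not contain~$2$.

When the form $\form$ of $\cL$ is closed and sectorial, one starts from a semigroup on $L^2$ and asks whether it extrapolates. This question is tied to the $L^p$-dissipativity studied by Cialdea and Maz'ya \cite{CM}. For uniformly elliptic $\cA$ it has been pursued, after \cite{ELSV}, by means of $p$-ellipticity; see \cite{CD,Eg} and, for lower-order terms, \cite{MP}.

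Without sectoriality there is no semigroup to start from. For real coefficients one can truncate the singular terms \cite{L,KS}. Alternatively, following Sobol and Vogt \cite{SV}, one adds a potential $U\ge0$ that makes $\form+U$ sectorial, passes to $L^p$, and lets $U$ tend to zero. In \cite{SV} the last step rests on Voigt's theory of positive semigroups \cite{V86}. For complex coefficients it is the main difficulty. In \cite{ELSV} it is first carried out for integrable $U$, by comparing resolvents at two exponents. For general $U$ the authors construct a multiplier $\rho>0$ of the form domain with $U\rho^2\in L^1$, prove a Hardy type inequality for $\nabla\rho/\rho$, and transfer their estimates to the operators twisted by $\rho^\eps$. We know of no other proof in this generality.

We shall see that no weight is needed. The orbits $u_k$ of the approximating semigroups are bounded in a weighted $L^p$-space over time and space, so they have a weak cluster point $u_\infty$. In Duhamel's formula for $u_k-u_m$ we let $k\to\infty$ while \emph{keeping $m$ fixed}. What remains is controlled by the $m$-th potential acting on the one function $u_\infty$, and this tends to zero by dominated convergence.

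\medskip

We now fix the setting, which is that of \cite{ELSV}. We write $\ip\xi\eta=\xi\cdot\overline\eta$ in $\C^N$, $(f,g)=\int_\Omega f\cdot\overline g$, and $p'$ for the exponent dual to $p$. A function $U$ is identified with the form $U(u,v)=\int Uu\overline v$, and $\mathfrak s(v):=\mathfrak s(v,v)$ for any form $\mathfrak s$. Let $\cA=\cA_0+i\cA_1$ with real matrices $\cA_0,\cA_1$; the superscripts $\mathrm s$ and $\mathrm a$ indicate symmetric and anti-symmetric parts. Put $V:=\RRe Q$ and $b:=b_1+b_2$. The following four assumptions are always in force.
\begin{itemize}
\item[(I)] $\As$ is positive definite a.e., and $\As,(\As)^{-1}\in L^1_\loc$.
\item[(II)] $h_0$ is a (densely defined, closed) Dirichlet form in $L^2$ given by
\[
  h_0(u,v)=(\As\nabla u,\nabla v)+V^+(u,v)
\]
on a subspace $D(h_0)$ of
$\{u\in W^{1,1}_\loc\cap L^2:\ \ip{\As\nabla u}{\nabla u}+V^+|u|^2\in L^1\}$.
\end{itemize}
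We call a measurable function $U\colon\Omega\to[0,\infty)$ \emph{form-bounded} if $U\le c(h_0+1)$ on $D(h_0)$ for some $c>0$.
\begin{itemize}
\item[(III)] For some $c>0$, a.e.\ $|\ip{\cA\xi}\eta|^2\le c^2\ip{\As\xi}\xi\ip{\As\eta}\eta$ for all $\xi,\eta\in\C^N$.
\item[(IV)] $\ip{(\As)^{-1}b_1}{b_1}+\ip{(\As)^{-1}b_2}{b_2}+|Q|$ is form-bounded.
\end{itemize}
Under these assumptions the form
\[
  \form(u,v):=(\cA\nabla u,\nabla v)+(b_1\cdot\nabla u,v)-(b_2u,\nabla v)+(Qu,v)
\]
is bounded on its domain $D(h_0)$. Let $\U$ consist of the form-bounded $U$ for which $\form+U$ is sectorial and closable. For $U\in\U$, the closure of $\form+U$ defines a semigroup $S_U$ on $L^2$. Convergence \emph{in the semigroup sense} means strong convergence, uniformly on bounded time intervals.

\begin{definition}\label{asso}
A $C_0$-semigroup $S_p$ on $L^p$ is \emph{associated with} $(\form,\U)$ if
\begin{itemize}
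\item $\U\ne\varnothing$, and every $S_U$ with $U\in\U$ extrapolates to a $C_0$-semigroup $S_{U,p}$ on $L^p$;
\item $S_{U_m,p}\to S_p$ in the semigroup sense whenever $U,U_m\in\U$, $U_m\le U$ and $U_m\to0$ a.e.
\end{itemize}
\end{definition}

For $v\in D(h_0)$ we define real vector fields $\xi,\eta$ by
\begin{equation}\label{xieta}
  \overline{\sgn v}\,\nabla v=\xi+i\eta .
\end{equation}
Then $\xi=\nabla|v|$ and $h_0(v)=h_0(|v|)+(\As\eta,\eta)$.

The generation theorem has two versions. For the explicit one, let $\als$, $\beta'$, $B'$, $\beta_j$, $B_j$, $\gamma$, $\Gamma$ be non-negative constants such that
\begin{equation}\label{constants}
\begin{aligned}
  |\ip{\Ais e_1}{e_2}|^2&\le\als^2\ip{\As e_1}{e_1}\ip{\As e_2}{e_2},\\
  \IIm(\Aia\nabla v-v\IIm b,\nabla v)
    &\le\bigl(\beta'^2h_0(|v|)+B'\|v\|_2^2\bigr)^{1/2}(\As\eta,\eta)^{1/2},\\
  (-1)^j(|v|\RRe b_j,\xi)&\le\beta_jh_0(|v|)+B_j\|v\|_2^2\qquad(j=1,2),\\
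  V^-(v)&\le\gamma h_0(v)+\Gamma\|v\|_2^2
\end{aligned}
\end{equation}
for all $e_1,e_2\in\R^N$ and $v\in D(h_0)$. For $p\in[1,\infty)$ put $\sigma_p:=1-\frac2p$ and
\begin{align*}
  \delta_p&:=\als|\sigma_p|+\tfrac{\beta'}2, &
  \eps_p&:=\tfrac4{pp'}-\tfrac2p\beta_1-\tfrac2{p'}\beta_2-\delta_p^2-\gamma,\\
  \Bhat_p&:=\tfrac{B'}4+\tfrac{\als B'}{2\beta'}|\sigma_p|, &
  \homega_p&:=\tfrac2pB_1+\tfrac2{p'}B_2+\Gamma+\Bhat_p ,
\end{align*}
where the second term of $\Bhat_p$ is omitted if $\beta'=0$. Let $I:=\{p\in[1,\infty):\eps_p\ge0\}$. Interiors of intervals are taken in $\R$, and we abbreviate
\[
  v_p(u):=u|u|^{\frac p2-1}.
\]

\begin{theorem}[{\cite[Theorem 1.4]{ELSV}}]\label{explicit}
Assume {\rm(I)--(IV)}, $\mathring I\ne\varnothing$, and that $\beta'>0$ or $\als B'=0$. Then $\U\ne\varnothing$, and there are consistent $C_0$-semigroups $S_p=(e^{-t\cL_p})_{t\ge0}$ on $L^p$, $p\in I$, with $\|S_p(t)\|_{p\to p}\le e^{\homega_pt}$.

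For $p\in\mathring I$ the semigroup $S_p$ is analytic and associated with $(\form,\U)$, and every $u\in D(\cL_p)$ satisfies $v_p(u)\in D(h_0)$ and
\begin{align*}
  \RRe\bigl((\homega_p+\cL_p)u,u|u|^{p-2}\bigr)&\ge\eps_ph_0(|v_p(u)|),\\
  \RRe\bigl((\homega_p+\tfrac\eps{1-\eps}\Bhat_p+\cL_p)u,u|u|^{p-2}\bigr)&\ge\eps h_0(v_p(u)),
\end{align*}
the latter for all $\eps\in(0,1)$ with $\eps+\frac\eps{1-\eps}\delta_p^2\le\eps_p$.
\end{theorem}

The general version is stated in terms of the functional
\[
  \tau_p(v):=\RRe\form(v)-\int_\Omega G_p(v)\qquad(v\in D(h_0)),
\]
where, in the notation \eqref{xieta},
\[
  G_p(v):=\sigma_p^2\ip{\As\xi}\xi+2|\sigma_p|\,|\ip{\Ais\xi}\eta|+\sigma_p|v|\ip{\RRe b}\xi .
\]
Let $\tomega_p:=-\inf\{\tau_p(v):v\in D(h_0),\ \|v\|_2=1\}$ and $J:=\{p\in[1,\infty):\tomega_p<\infty\}$. Since $\tau_p(v)$ is a concave function of $\sigma_p$, the set $J$ is an interval. The last assumption is coercivity at one exponent.
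\begin{itemize}
\item[(V)] There are $p_0\in J$, $\mu>0$ and $\omega\in\R$ with $\tau_{p_0}(v)\ge\mu h_0(v)-\omega\|v\|_2^2$ on $D(h_0)$.
\end{itemize}

\begin{theorem}[{\cite[Theorem 1.7]{ELSV}}]\label{main}
Assume {\rm(I)--(V)}. Then $\mathring J$ and $\U$ are non-empty, and there are consistent $C_0$-semigroups $S_p=(e^{-t\cL_p})_{t\ge0}$ on $L^p$, $p\in J$, with
\[
  \|S_p(t)\|_{p\to p}\le e^{\tomega_pt}\qquad(t\ge0).
\]
For $p\in\mathring J$ the semigroup $S_p$ is analytic and associated with $(\form,\U)$.
\end{theorem}

\begin{remark}
(a) No result of \cite{ELSV} is used below, but several of its ideas are. Lemmas~\ref{coercive}, \ref{trunc} and~\ref{calculus} rework the computations in \cite[Lemmas 2.1, 2.4, 2.5 and 4.1]{ELSV}, which build on \cite{CM,SV}. The potential $\Uhat$, the approximation of $U$ by $U+(\Uhat-k)^+$, and the idea of sharing a potential between an operator in $L^p$ and an adjoint in $L^{p'}$ are also taken from \cite{ELSV}.

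(b) Differentiating a truncated $L^p$-norm along an orbit is the classical energy method. Time-integrated bounds for a semigroup and its adjoint, as in \eqref{smooth}, are familiar from smooth perturbations \cite{K66,Lin} and from the Weiss--Staffans theorem (see \cite{ABE}). Our contribution is the limiting argument in Theorem~\ref{conv}, together with the arrangement of the whole proof around Proposition~\ref{energy}. The former replaces items 3.1--3.9 of \cite{ELSV}. The latter makes generators in $L^p$, their cores and the lower semi-continuous hull of $\tau_p$ unnecessary for Theorem~\ref{main}.

(c) The enlargement of $J$ under uniform ellipticity and a Sobolev embedding \cite[Theorem 1.9]{ELSV} is a separate result and is not treated here.
\end{remark}

Besides measure theory and the chain and product rules in $W^{1,1}_\loc$, we use the following textbook facts. Let $\Sigma(\theta):=\{z\ne0:|\arg z|<\theta\}$.
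\begin{itemize}
\item[(F1)] The semigroup $S$ of a densely defined closed sectorial form $\mathfrak s$ of semi-angle $\frac\pi2-\theta$ is holomorphic on $\Sigma(\theta)$ and strongly continuous at $0$ along each ray in this sector. There $S(z)f\in D(\mathfrak s)$ and $(S'(z)f,w)=-\mathfrak s(S(z)f,w)$ for $f\in L^2$, $w\in D(\mathfrak s)$. The adjoint form yields the adjoint semigroup \cite[Theorems VI.2.1, VI.2.5, IX.1.24]{K}.
\item[(F2)] Let $\mathfrak s$ be densely defined, sectorial and closable, and let $\mathfrak s_k$ be closed sectorial forms with domain $D(\mathfrak s)$ such that $0\le\mathfrak s_k(v)-\mathfrak s(v)\to0$ for all $v\in D(\mathfrak s)$. Then the semigroups of $\mathfrak s_k$ converge strongly on $L^2$ to that of the closure of $\mathfrak s$ \cite[Theorems VIII.3.6, IX.2.16]{K}.
\item[(F3)] If $\Psi\colon\C\to\C$ is Lipschitz and $\Psi(0)=0$, then $u\mapsto\Psi\circ u$ leaves the domain of a symmetric Dirichlet form invariant \cite[Theorem I.4.12]{MR}.
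\item[(F4)] (Vitali) A bounded sequence of Banach space valued holomorphic functions on $\Sigma(\theta)$ that converges on $(0,\infty)$ converges on $\Sigma(\theta)$ to a holomorphic function \cite[Theorem A.5]{ABHN}.
\end{itemize}

Section~\ref{sec-approx} contains the energy inequality. In Section~\ref{sec-gen} we remove the potential and obtain Theorem~\ref{main}. Theorem~\ref{explicit} is deduced in Section~\ref{sec-explicit}.

\section{Estimates for the approximating semigroups}\label{sec-approx}

In this section and the next we assume (I)--(V). Here we estimate $S_U$ in $L^p$, uniformly over a class of sufficiently large potentials $U$.

By (III), (IV) and the Cauchy--Schwarz inequality we can fix $C>0$ such that
\begin{equation}\label{C}
  |\form(v)|+\int_\Omega\Bigl(|\ip{\cA\xi}\xi|+|\ip{(\cA+\cA^\top)\xi}\eta|+|v|\,|\ip b\xi|\Bigr)
  \le C(h_0+1)(v)
\end{equation}
for all $v\in D(h_0)$. The potential $\Uhat:=\frac14\ip{(\As)^{-1}\RRe b}{\RRe b}$ is form-bounded, and completing the square gives
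\begin{equation}\label{square}
  G_p(v)\ge-\Uhat|v|^2 .
\end{equation}
Let $\U_0$ be the set of form-bounded $U$ such that $\Uhat\le U+c$ for some constant $c\ge0$, which may depend on $U$. Clearly $\Uhat\in\U_0$.

\begin{lemma}\label{coercive}
One has $\mathring J\ne\varnothing$, and for each $p\in\mathring J$ there are $\mu_p>0$ and $\omega_p\in\R$ with
\begin{equation}\label{mu}
  \tau_p(v)+\omega_p\|v\|_2^2\ge\mu_p(h_0+1)(v)\qquad(v\in D(h_0)).
\end{equation}
If $U\in\U_0$, then $\form+U$ is closed and sectorial, and $S_U$ is holomorphic on $\Sigma(\theta_p)$, where $\theta_p:=\arctan(\mu_p/C)$. In particular $\varnothing\ne\U_0\subseteq\U$.
\end{lemma}

\begin{proof}
By \eqref{C} we have $|\tau_p-\tau_q|\le2C|\sigma_p-\sigma_q|(h_0+1)$. So (V) shows that $J$ contains all $p\ge1$ close to $p_0$. For $p=p_0$, \eqref{mu} is (V). Any other $p\in\mathring J$ lies strictly between $p_0$ and some $q\in J$, and \eqref{mu} follows by concavity.

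If $\Uhat\le U+c$, then \eqref{square}, \eqref{mu} and \eqref{C} give
\[
  \RRe(\form+U+c+\omega_p)(v)\ge\mu_p(h_0+1)(v)\ge\frac{\mu_p}C\,|\IIm\form(v)| .
\]
Since $\form+U$ is bounded on $D(h_0)$, it is closed, and (F1) applies.
\end{proof}

Given $p\in[1,\infty)$ and $n\in\N$, we truncate the power $r^{\frac p2-1}$ at both ends:
\[
  \varphi_n(r):=\bigl((r\vee\tfrac1n)\wedge n\bigr)^{\frac p2-1}\qquad(r\ge0).
\]

\begin{lemma}\label{trunc}
Let $u\in D(h_0)$, $v:=\varphi_n(|u|)u$, $w:=\varphi_n(|u|)^2u$ and $E:=[|u|\le\frac1n]\cup[|u|\ge n]$. Then $v,w\in D(h_0)$,
\[
  \RRe\form(u,w)\ge\tau_p(v)-\int_E\Uhat|v|^2
  \qquad\text{and}\qquad
  |\form(u,w)|\le C(h_0+1)(v).
\]
\end{lemma}

\begin{proof}
By (F3), $v,w\in D(h_0)$. Let $\phi:=\varphi_n(|u|)$, let $\zeta:=\xi+i\eta$ be as in \eqref{xieta}, and let $\sigma$ be the function equal to $0$ on $E$ and to $\sigma_p$ elsewhere. On $E$ we have $\nabla\phi=0$ a.e. Off $E$ we have $|u|\nabla\phi=(\frac p2-1)\phi\nabla|u|$ and $\xi=\frac p2\phi\nabla|u|$. Hence $|u|\nabla\phi=\sigma\xi$ on $\Omega$, and the product rule for $v=\phi u$ and $w=\phi v$ reads
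\[
  \phi\nabla u=(\sgn v)(\zeta-\sigma\xi),\qquad
  \phi^{-1}\nabla w=(\sgn v)(\zeta+\sigma\xi).
\]
We insert this in $\form(u,w)$. The factors $\phi^{\pm1}$ cancel in each term, and
$\ip{\cA\zeta}\xi-\ip{\cA\xi}\zeta=i\ip{(\cA+\cA^\top)\xi}\eta$. Therefore
\[
  \form(u,w)=\form(v)-\int_{\Omega\setminus E}
  \Bigl(\sigma_p^2\ip{\cA\xi}\xi-i\sigma_p\ip{(\cA+\cA^\top)\xi}\eta+\sigma_p|v|\ip b\xi\Bigr).
\]
As $|\sigma_p|\le1$, the second estimate follows from \eqref{C}. The real part of the integrand is at most $G_p(v)$. Thus $\RRe\form(u,w)\ge\tau_p(v)+\int_EG_p(v)$, and \eqref{square} gives the first estimate.
\end{proof}

We call a pair $(\omega,F)$ \emph{admissible for $p$} if $\omega\in\R$, the functional $F\colon L^2\to[0,\infty]$ is lower semi-continuous, and
\[
  F(v)\le\tau_p(v)+\omega\|v\|_2^2\qquad(v\in D(h_0)).
\]
For example, $(\tomega_p,0)$ is admissible for $p\in J$.

\begin{proposition}\label{energy}
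Let $U\in\U_0$, $p\in J$ and $f\in L^1\cap L^\infty$.

{\rm(a)} If $(\omega,F)$ is admissible for $p$, then $u(t):=e^{-\omega t}S_U(t)f$ satisfies
\begin{equation}\label{en}
  \|u(t)\|_p^p+p\int_0^tF\bigl(v_p(u(s))\bigr)\,ds\le\|f\|_p^p\qquad(t\ge0).
\end{equation}

{\rm(b)} If $p\in\mathring J$, then $\|e^{-\omega_pz}S_U(z)f\|_p\le\|f\|_p$ for all $z\in\Sigma(\theta_p)$.
\end{proposition}

\begin{proof}
In case (a) let $\theta:=0$. In case (b) let $\theta:=\arg z$ and $(\omega,F):=(\omega_p,0)$. In both cases it suffices to prove \eqref{en} for $u(t):=\exp(-\omega te^{i\theta})S_U(te^{i\theta})f$.

Put $\Phi_n(r):=\int_0^r\varphi_n(s)^2s\,ds$. Then $\Phi_n(r)\to r^p/p$ as $n\to\infty$, and both $\Phi_n(r)$ and $\varphi_n(r)^2r^2$ are at most $r^2+r^p$. Comparing derivatives we also find
\begin{equation}\label{Phi}
  \varphi_n(r)^2r^2\le(p+2)\Phi_n(r).
\end{equation}
Let $v_n,w_n,E_n$ be the objects that Lemma~\ref{trunc} assigns to $u=u(t)$. The function $\C\ni a\mapsto\Phi_n(|a|)$ has the Lipschitz continuous gradient $\varphi_n(|a|)^2a$. So $y_n(t):=\int_\Omega\Phi_n(|u(t)|)$ is continuous on $[0,\infty)$ and $C^1$ on $(0,\infty)$, and by (F1)
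\[
  y_n'=\RRe(u',w_n)=-\RRe(e^{i\theta}X_n),\qquad\text{where }X_n:=(\form+U+\omega)(u,w_n).
\]
Choose $c\ge0$ with $\Uhat\le U+c$ and set $R_n:=c\int_{E_n}|v_n|^2$. Since $u\overline{w_n}=|v_n|^2$, Lemma~\ref{trunc} yields
\[
  \RRe X_n\ge\tau_p(v_n)+\omega\|v_n\|_2^2-R_n,\qquad|\IIm X_n|\le C(h_0+1)(v_n).
\]
By admissibility in case (a), and by \eqref{mu} and $C|\sin\theta|\le\mu_p\cos\theta$ in case (b), we obtain
\begin{equation}\label{diff}
  y_n'+F(v_n)\le R_n .
\end{equation}

We use \eqref{diff} twice. First, with \eqref{Phi} it gives $y_n'\le c(p+2)y_n$. Hence, by Fatou's lemma, $\|u(t)\|_p^p\le e^{c(p+2)t}\|f\|_p^p$, so the majorant $|u|^2+|u|^p$ of $|v_n|^2$ is integrable over $\Omega$ at each time and over $(0,t)\times\Omega$. A point where $u\ne0$ lies in only finitely many $E_n$. Dominated convergence therefore shows that $\int_0^tR_n\to0$, and that $v_n(s)\to v_p(u(s))$ in $L^2$ and $y_n(s)\to\frac1p\|u(s)\|_p^p$ for each $s\ge0$. Now integrate \eqref{diff} over $(0,t)$ and let $n\to\infty$. Fatou's lemma and the lower semi-continuity of $F$ give \eqref{en}.
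\end{proof}

Strong continuity is supplied by a known lemma (cf.\ \cite{V92}), whose proof we include.

\begin{lemma}\label{extra}
Let $p,q\in[1,\infty)$, and let $T$ be a $C_0$-semigroup on $L^q$ with $\|T(t)f\|_p\le e^{\omega t}\|f\|_p$ for all $f\in L^1\cap L^\infty$ and $t\ge0$. Then $T$ extrapolates to a $C_0$-semigroup on $L^p$ with the same bound.
\end{lemma}

\begin{proof}
As $L^1\cap L^\infty$ is dense in $L^p\cap L^q$ and in $L^p$, we obtain a consistent semigroup on $L^p$ with the stated bound. Let $f\in L^1\cap L^\infty$. Every sequence $t_n\to0$ has a subsequence along which $f_n:=T(t_n)f\to f$ a.e. Since $\limsup\|f_n\|_p\le\|f\|_p$, Fatou's lemma for $2^p(|f_n|^p+|f|^p)-|f_n-f|^p\ge0$ shows that $\|f_n-f\|_p\to0$ along this subsequence.
\end{proof}

Thus for $U\in\U_0$ and $p\in J$ the $C_0$-semigroup $S_{U,p}$ exists, and
\begin{equation}\label{qc}
  \|S_{U,p}(t)\|_{p\to p}\le e^{\tomega_pt}\qquad(t\ge0).
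\end{equation}

\section{Generation of the limit semigroups}\label{sec-gen}

The following dominated convergence theorem is the central step. Theorem~\ref{main} will be read off from it.

\begin{theorem}\label{conv}
Let $p\in\mathring J$, let $P$ be form-bounded, and let $U_m\in\U_0$ satisfy $U_m\le P$ and $U_m\to U$ a.e. Then $(S_{U_m,p})$ converges in the semigroup sense to a $C_0$-semigroup $T_{U,p}$ on $L^p$ that depends only on $U$ and $p$.
\end{theorem}

\begin{proof}
We may assume $P\ge1$. Then $a_m:=(U_m-U)/P$ satisfies $|a_m|\le1$ and $a_m\to0$ a.e. Fix $t_0>0$, and let $\nu$ be the measure $P(x)\,ds\,dx$ on $(0,t_0)\times\Omega$.

For small $\kappa>0$ the functional $F(v):=\kappa\int P|v|^2$ forms an admissible pair with $\omega_p$, by \eqref{mu} and Fatou's lemma. So \eqref{en} gives the first of the estimates
\begin{equation}\label{smooth}
  \|S_{U_m}(\cdot)f\|_{L^p(\nu)}\le K\|f\|_p,\qquad
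  \|S_{U_m}(\cdot)^*g\|_{L^{p'}(\nu)}\le K\|g\|_{p'}
\end{equation}
for $f,g\in L^1\cap L^\infty$, with $K$ independent of $m,f,g$. The second is \eqref{en} for the adjoint form $\form^*$ and the exponent $p'$. Indeed, $\form^*$ has the coefficients $\cA^*,-\overline{b_2},-\overline{b_1},\overline Q$. Passing from $(\form,p)$ to $(\form^*,p')$ thus reverses the signs of $\Ais$, $\RRe b$ and $\sigma_p$, and leaves $h_0$, $\Uhat$ and the functional $\tau_p$ unchanged.

Fix $f\in L^1\cap L^\infty$ and put $u_k:=S_{U_k}(\cdot)f$. By \eqref{smooth} and the reflexivity of $L^p(\nu)$, a subsequence $(u_{k_j})$ converges weakly in $L^p(\nu)$ to some $u_\infty$. By dominated convergence,
\[
  d_m:=\|a_mu_\infty\|_{L^p(\nu)}\to0 .
\]

Now fix $m\in\N$, $t\in(0,t_0]$ and $g\in L^1\cap L^\infty$ with $\|g\|_{p'}\le1$. Let $\psi(s):=S_{U_m}(t-s)^*g$ for $s\le t$ and $\psi(s):=0$ for $s>t$, so that $\|\psi\|_{L^{p'}(\nu)}\le K$. The forms $\form+U_k$ are closed on the common domain $D(h_0)$. By (F1), the continuous function $[0,t]\ni s\mapsto(u_k(s),\psi(s))$ has on $(0,t)$ the derivative
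\[
  -(\form+U_k)\bigl(u_k(s),\psi(s)\bigr)+(\form+U_m)\bigl(u_k(s),\psi(s)\bigr)
  =\int_\Omega(a_m-a_k)u_k(s)\overline{\psi(s)}\,P ,
\]
which is integrable in $s$ by H\"older's inequality. This gives Duhamel's formula
\[
  \bigl(u_k(t)-u_m(t),g\bigr)=\int(a_m-a_k)u_k\overline\psi\,d\nu .
\]
Since $\psi$ does not depend on $k$, we have $(a_m-a_k)\psi\to a_m\psi$ in the norm of $L^{p'}(\nu)$ as $k\to\infty$. Consequently
\begin{equation}\label{key}
  \lim_{j\to\infty}\bigl|\bigl(u_{k_j}(t)-u_m(t),g\bigr)\bigr|
  =\Bigl|\int a_mu_\infty\overline\psi\,d\nu\Bigr|\le Kd_m .
\end{equation}
Applying \eqref{key} to two indices $l$ and $m$, we get $|(u_l(t)-u_m(t),g)|\le K(d_l+d_m)$. The right-hand side involves neither $g$ nor $t$, so
\[
  \sup_{0\le t\le t_0}\|u_l(t)-u_m(t)\|_p\le K(d_l+d_m)\to0\qquad(l,m\to\infty).
\]
By \eqref{qc} the convergence extends to all $f\in L^p$, and the limit is a $C_0$-semigroup. Two sequences with the same limit $U$ can be interlaced, under the sum of their majorants, and hence yield the same semigroup.
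\end{proof}

\begin{proof}[Proof of Theorem~\ref{main}]
Lemma~\ref{coercive} shows that $\mathring J$ and $\U$ are non-empty. For form-bounded $U$ put
\[
  U^{(k)}:=U+(\Uhat-k)^+\qquad(k\in\N).
\]
Then $U^{(k)}\in\U_0$, $U^{(k)}\le U+\Uhat$ and $U^{(k)}\to U$ a.e. So $T_{U,p}=\lim_kS_{U^{(k)},p}$ exists for all $p\in\mathring J$. For these $p$ we define
\[
  S_p:=T_{0,p}=\lim_{k\to\infty}S_{W_k,p},\qquad\text{where }W_k:=(\Uhat-k)^+ .
\]

These semigroups are consistent, being limits of consistent ones. If $r\in J$, then \eqref{qc} and Fatou's lemma give $\|S_p(t)f\|_r\le e^{\tomega_rt}\|f\|_r$ for $f\in L^1\cap L^\infty$. Lemma~\ref{extra} now provides the consistent family $(S_r)_{r\in J}$ with the asserted bounds.

Let $p\in\mathring J$ and $f\in L^1\cap L^\infty$. By Proposition~\ref{energy}(b), the functions $z\mapsto e^{-\omega_pz}S_{W_k}(z)f$ on $\Sigma(\theta_p)$ are bounded in $L^p$ by $\|f\|_p$. They are holomorphic in $L^p$, because they are bounded and their pairings with $L^1\cap L^\infty$ are holomorphic. By (F4), $t\mapsto e^{-\omega_pt}S_p(t)$ extends to a holomorphic family of contractions on $\Sigma(\theta_p)$. Hence $S_p$ is analytic.

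It remains to verify Definition~\ref{asso}. If $U\in\U$, then $S_{U^{(k)}}(t)\to S_U(t)$ strongly on $L^2$, by (F2) and dominated convergence. Therefore $S_U$ extrapolates to the $C_0$-semigroup $S_{U,p}=T_{U,p}$. Finally let $U,U_m\in\U$ with $U_m\le U$ and $U_m\to0$ a.e. Given $f\in L^p$ and $t_0>0$, choose $k_m\ge m$ so large that $\widetilde U_m:=U_m+W_{k_m}$ satisfies
\[
  \sup_{0\le t\le t_0}\|S_{\widetilde U_m,p}(t)f-S_{U_m,p}(t)f\|_p\le\tfrac1m .
\]
We have $\widetilde U_m\in\U_0$, $\widetilde U_m\le U+\Uhat$ and $\widetilde U_m\to0$ a.e., so $S_{\widetilde U_m,p}\to S_p$ by Theorem~\ref{conv}. Thus $S_{U_m,p}(t)f\to S_p(t)f$ uniformly on $[0,t_0]$.
\end{proof}

\section{Proof of Theorem~\ref{explicit}}\label{sec-explicit}

Two more ingredients are needed for the explicit version: an inequality for the generator and a lower bound for $\tau_p$. The first, which corresponds to \cite[Theorem~3.10]{ELSV}, is the derivative of \eqref{en} at $t=0$.

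\begin{proposition}\label{generator}
Assume {\rm(I)--(V)}. Let $p\in\mathring J$, and let $(\omega,F)$ be admissible for $p$. Then
\[
  F(v_p(f))\le\RRe\bigl((\omega+\cL_p)f,f|f|^{p-2}\bigr)\qquad(f\in D(\cL_p)).
\]
\end{proposition}

\begin{proof}
The map $v_p\colon L^p\to L^2$ is continuous, so $F\circ v_p$ is lower semi-continuous on $L^p$. Apply \eqref{en} to $U=W_k$ and to functions $f_k\in L^1\cap L^\infty$ with $f_k\to f$ in $L^p$. By Fatou's lemma, \eqref{en} persists for $u(t):=e^{-\omega t}S_p(t)f$. With the convexity of $\|\cdot\|_p^p$ this gives
\[
  \frac1t\int_0^tF\bigl(v_p(u(s))\bigr)\,ds
  \le\frac{\|f\|_p^p-\|u(t)\|_p^p}{pt}
  \le\RRe\Bigl(\frac{f-u(t)}t,f|f|^{p-2}\Bigr).
\]
Let $t\to0$, using lower semi-continuity on the left.
\end{proof}

\begin{lemma}\label{calculus}
Assume {\rm(I)--(IV)}, and that $\beta'>0$ or $\als B'=0$. For $p\in[1,\infty)$, $\eps\in[0,1)$ and $v\in D(h_0)$ one has
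\[
  \tau_p(v)+\bigl(\homega_p+\tfrac\eps{1-\eps}\Bhat_p\bigr)\|v\|_2^2
  \ge\bigl(\eps_p-\eps-\tfrac\eps{1-\eps}\delta_p^2\bigr)h_0(|v|)+\eps h_0(v).
\]
\end{lemma}

\begin{proof}
By homogeneity let $\|v\|_2=1$. Put $x:=h_0(|v|)$ and $y:=(\As\eta,\eta)$, so that $h_0(v)=x+y$ and $(\As\xi,\xi)\le x$. The Hermitian part of $\cA$ is $\As+i\Aia$, whence
\[
  \RRe\form(v)=x+y-V^-(|v|)-\IIm(\Aia\nabla v-v\IIm b,\nabla v)+\bigl(|v|\RRe(b_1-b_2),\xi\bigr).
\]
Subtract $\int G_p(v)$, and note that $b_1-b_2-\sigma_pb=\frac2pb_1-\frac2{p'}b_2$ and $1-\sigma_p^2=\frac4{pp'}$. Estimating each term by \eqref{constants} we find
\[
  \tau_p(v)\ge(\eps_p+\delta_p^2)x+y-2M\sqrt y-(\homega_p-\Bhat_p),
\]
where $M:=\als|\sigma_p|\sqrt x+\frac12\sqrt{\beta'^2x+B'}$. Next, $M^2\le\delta_p^2x+\Bhat_p$. For $\beta'>0$ this follows on expanding the square and using $\sqrt{x(\beta'^2x+B')}\le\beta'x+\frac{B'}{2\beta'}$; for $\beta'=\als B'=0$ it is an equality. Now insert $2M\sqrt y\le\frac{M^2}{1-\eps}+(1-\eps)y$.
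\end{proof}

\begin{proof}[Proof of Theorem~\ref{explicit}]
Lemma~\ref{calculus} with $\eps=0$ shows that $I\subseteq J$ and that $\tomega_p\le\homega_p$ for $p\in I$. Let $p\in\mathring I$. Since $\eps_p$ is a strictly concave function of $1/p$, we have $\eps_p>0$. So there are $\eps\in(0,1)$ with $\eps+\frac\eps{1-\eps}\delta_p^2\le\eps_p$, and for any such $\eps$ Lemma~\ref{calculus} gives (V) with $p_0=p$. Theorem~\ref{main} now yields all assertions except those on $D(\cL_p)$.

Extend $h_0$ by $\infty$ outside $D(h_0)$. As $h_0$ is closed, the extension is lower semi-continuous on $L^2$. By Lemma~\ref{calculus}, the pairs
\[
  \bigl(\homega_p,\ \eps_ph_0(|\cdot|)\bigr)\qquad\text{and}\qquad
  \bigl(\homega_p+\tfrac\eps{1-\eps}\Bhat_p,\ \eps h_0\bigr)
\]
are admissible for $p$. Proposition~\ref{generator} gives the two inequalities for $u\in D(\cL_p)$. The second shows that $h_0(v_p(u))<\infty$, that is, $v_p(u)\in D(h_0)$.
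\end{proof}

\begin{thebibliography}{99}
\small

\bibitem{ABE} M. Adler, M. Bombieri and K.-J. Engel, On perturbations of generators of $C_0$-semigroups, arXiv:1402.1353.

\bibitem{ABHN} W. Arendt, C.J.K. Batty, M. Hieber and F. Neubrander, \emph{Vector-valued Laplace transforms and Cauchy problems}, Birkh\"auser, Basel, 2001.

\bibitem{CD} A. Carbonaro and O. Dragi\v{c}evi\'c, Convexity of power functions and bilinear embedding for divergence-form operators with complex coefficients, arXiv:1611.00653.

\bibitem{CM} A. Cialdea and V. Maz'ya, Criterion for the $L^p$-dissipativity of second order differential operators with complex coefficients, \emph{J. Math. Pures Appl.} \textbf{84} (2005), 1067--1100.

\bibitem{Eg} M. Egert, On $p$-elliptic divergence form operators and holomorphic semigroups, arXiv:1812.09154.

\bibitem{ELSV} A.F.M. ter Elst, V. Liskevich, Z. Sobol and H. Vogt, On the $L^p$-theory of $C_0$-semigroups associated with second-order elliptic operators with complex singular coefficients, \emph{Proc. London Math. Soc.} \textbf{115} (2017), 693--724. Statements are numbered as in arXiv:1609.08405.

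\bibitem{K66} T. Kato, Wave operators and similarity for some non-selfadjoint operators, \emph{Math. Ann.} \textbf{162} (1966), 258--279.

\bibitem{K} T. Kato, \emph{Perturbation theory for linear operators}, second edition, Springer, Berlin, 1980.

\bibitem{KS} D. Kinzebulatov and Yu.A. Sem\"enov, On the theory of the Kolmogorov operator in the spaces $L^p$ and $C_\infty$.~I, arXiv:1709.08598.

\bibitem{Lin} S.-C. Lin, Wave operators and similarity for generators of semigroups in Banach spaces, \emph{Trans. Amer. Math. Soc.} \textbf{139} (1969), 469--494.

\bibitem{L} V. Liskevich, On $C_0$-semigroups generated by elliptic second order differential expressions on $L^p$-spaces, \emph{Differential Integral Equations} \textbf{9} (1996), 811--826.

\bibitem{MR} Z.-M. Ma and M. R\"ockner, \emph{Introduction to the theory of (non-symmetric) Dirichlet forms}, Springer, Berlin, 1992.

\bibitem{MP} L.L. Morelato and A. Poggio, Bilinear embedding for divergence-form operators with first-order terms and negative potentials, arXiv:2605.14699.

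\bibitem{SV} Z. Sobol and H. Vogt, On the $L_p$-theory of $C_0$-semigroups associated with second-order elliptic operators.~I, \emph{J. Funct. Anal.} \textbf{193} (2002), 24--54.

\bibitem{V86} J. Voigt, Absorption semigroups, their generators, and Schr\"odinger semigroups, \emph{J. Funct. Anal.} \textbf{67} (1986), 167--205.

\bibitem{V92} J. Voigt, One-parameter semigroups acting simultaneously on different $L_p$-spaces, \emph{Bull. Soc. Roy. Sci. Li\`ege} \textbf{61} (1992), 465--470.

\end{thebibliography}

\end{document}
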